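\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Standing notations}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}

\title{UNRAMIFIED BRAUER GROUPS AND \\[2mm] PROJECTIVE REPRESENTATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $G$ be a finite group. The unramified Brauer group $B_0(G)$ is an
obstruction to Noether's problem for $G$ over $\C$. Hoshi, Kang and
Kunyavskii proved that a group $G$ of order $p^5$, $p$ an odd prime, has
$B_0(G)\ne 0$ exactly when it lies in the isoclinism family $\Phi_{10}$.
Their proof, and a shorter one by Moravec for $p\ge 5$, run through
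James's list of groups of order $p^5$. We give a short proof, valid for
all primes, which does without the list. The non-vanishing comes from one
projective representation of degree $p$. The vanishing comes from counting
irreducible projective representations. In particular, $B_0(G)\ne 0$ if
and only if $G$ has at most $p^3$ conjugacy classes.
\end{abstract}

%---------------------------------S1
\section{Introduction}

Let $k$ be a field and let a finite group $G$ permute the variables $x_g$
($g\in G$) by left translation. Noether's problem is to decide whether the
field of invariants $k(G)=k(x_g:g\in G)^G$ is purely transcendental over
$k$. Saltman \cite{Sa} found the first negative answers for $k=\C$. His
tool was the unramified Brauer group, which is zero for every purely
transcendental extension of $\C$. It can be described in terms of $G$
alone.

\begin{theorem}[Bogomolov \cite{Bo}] \label{t1.1}
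The unramified Brauer group of $\C(G)$ over $\C$ is isomorphic to
\[
B_0(G)=\bigcap_A \operatorname{Ker}\{\operatorname{res}\colon
H^2(G,\C^\times)\to H^2(A,\C^\times)\},
\]
the intersection being taken over the abelian subgroups $A$ of $G$ with at
most two generators.
\end{theorem}

We take this formula as the definition of $B_0(G)$, the Bogomolov
multiplier of $G$. The coefficients $\mathbb{Q}/\mathbb{Z}$ give the same
group.

It was asserted in \cite{Bo} that $B_0(G)$ vanishes whenever $|G|=p^5$.
This is true for $p=2$ \cite{CHKP}, but Moravec \cite{Mo1} found
counter-examples of order $3^5$ by computer, and Hoshi and Kang \cite{HK}
gave counter-examples for every odd $p$. The complete answer is phrased in
terms of isoclinism.

\begin{defn} \label{d1.2}
Groups $G$ and $H$ are isoclinic if there are isomorphisms
$G/Z(G)\to H/Z(H)$ and $[G,G]\to[H,H]$ which carry the commutator map of
$G$ to that of $H$. For an odd prime $p$, the family $\Phi_{10}$ consists
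of the groups of order $p^5$ isoclinic to James's group $\Phi_{10}(1^5)$
\cite[page 621]{Ja}. All we need to know about this group is that it has
order $p^5$ and generators $x,y,y_2,y_3,z$, with $z\ne 1$, such that
\begin{equation} \label{rel}
\begin{gathered}
{}[y,x]=y_2,\quad [y_2,x]=y_3,\quad [y_3,x]=z,\\
[y_2,y]=z,\quad [y_3,y]=[y_3,y_2]=1,\quad z\text{ is central}.
\end{gathered}
\end{equation}
(These are the generators $f_1,\dots,f_5$ of \cite[Section 2]{HKK}.)
\end{defn}

\begin{theorem}[{Hoshi, Kang and Kunyavskii \cite[Theorem 1.12]{HKK}}]
\label{t1.3}
For an odd prime $p$, the groups $G$ of order $p^5$ with $B_0(G)\ne 0$ are
exactly the members of $\Phi_{10}$. They all have
$G/[G,G]\simeq C_p\times C_p$. Up to isomorphism, their number is $3$ when
$p=3$, and $1+\gcd\{4,p-1\}+\gcd\{3,p-1\}$ when $p\ge 5$.
\end{theorem}

Most of the work in \cite{HKK} goes into the vanishing of $B_0(G)$ on the
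other nine families of James's list. It involves several rationality
theorems, a theorem of Barge on monomial actions, and a $7$-term exact
sequence. Moravec \cite{Mo2} gave a much shorter proof of the vanishing
for $p\ge 5$. It also proceeds through the list, by commutator
calculations in the non-abelian exterior square, and it quotes \cite{HK}
for the non-vanishing. Since $B_0(G)$ is an isoclinism invariant
\cite{Mo3}, such calculations are needed for only one group in each
family. Fern\'andez-Alcober and Jezernik \cite{FJ} later decided when
$B_0(G)=0$ for every $p$-group of maximal class, which covers the groups
of order $p^5$ and class $4$. The result closest to our approach is the
following.

\begin{theorem}[{Jezernik and Moravec \cite[Theorem 1.1]{JM}}] \label{t1.4}
If a finite $p$-group $G$ has more than $(2p^2+p-2)|G|/p^5$ conjugacy
classes, then $B_0(G)=0$.
\end{theorem}

The proof of Theorem \ref{t1.4} depends on Theorem \ref{t1.3} and on
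results for groups of order $p^6$ and $p^7$, so we do not use it. Our
observation is that the weaker threshold $|G|/p^2$ can be obtained in a
few lines, and that for $|G|=p^5$ it already excludes every group outside
$\Phi_{10}$. We will prove Theorem \ref{t1.3}, including the enumeration,
by way of the following statement.

\begin{theorem} \label{t1.5}
Let $p$ be any prime and $|G|=p^5$. The following conditions are
equivalent:
\begin{enumerate}
\item[{\rm (i)}] $B_0(G)\ne 0$;
\item[{\rm (ii)}] $G$ has at most $p^3$ conjugacy classes;
\item[{\rm (iii)}] $G$ has nilpotency class $4$ and no abelian subgroup of
index $p$.
\end{enumerate}
They can hold only if $p$ is odd.
\end{theorem}

Here is the idea of the proof. A non-zero class in $B_0(G)$ has as many
irreducible projective representations as $G$ has conjugacy classes, and
all their degrees are divisible by $p$. The squares of these degrees add
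up to $p^5$, which gives (ii). The same sum for ordinary characters then
gives (iii). Conversely, if (iii) holds, we write down two $p\times p$
matrices defining a homomorphism $G\to PGL_p(\C)$ which lifts to
$GL_p(\C)$ on each abelian subgroup, but not on $G$.

Section 2 proves (iii) $\Rightarrow$ (i), and Section 3 proves
(i) $\Rightarrow$ (ii) $\Rightarrow$ (iii). Section 4 identifies the groups
satisfying (iii) with the members of $\Phi_{10}$ and counts them. The
earlier proofs take such information from \cite{Ja}; we derive it so that
no classification is needed. Only textbook facts on commutators,
characters and twisted group algebras are assumed \cite{Hu,Is,Kar}.

\begin{notation}
We write $[g,h]=g^{-1}h^{-1}gh$. The lower central series of a group $G$
is $G_1=G$, $G_{n+1}=[G_n,G]$. The center of $G$ is $Z(G)$, and $r(G)$ is
the number of conjugacy classes. $C_n$ is a cyclic group of order $n$, and
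$\F_p=\mathbb{Z}/p\mathbb{Z}$. The labels (i), (ii), (iii) always refer to
Theorem \ref{t1.5}, and include the assumption $|G|=p^5$. We use freely
that $[G_m,G_n]\subset G_{m+n}$, and that commutation induces bilinear
maps
\begin{equation} \label{bil}
G_n/G_{n+1}\times G/G_2\to G_{n+1}/G_{n+2}
\end{equation}
whose values generate the target. In particular, $G/G_2$ is not cyclic if
$G$ is a non-abelian $p$-group; and if $G/G_2$ is killed by $p$, then so
is every $G_n/G_{n+1}$.
\end{notation}

%---------------------------------S2
\section{\boldmath $B_0(G)\ne 0$ for the groups satisfying (iii)}

The first lemma is standard in Blackburn's theory of groups of maximal
class \cite{Bl}.

\begin{lemma} \label{l2.1}
Let $G$ have order $p^5$ and class $4$. Then $G/G_2\simeq C_p\times C_p$,
$|G_n|=p^{5-n}$ for $2\le n\le 5$, and $G_2$ is abelian. The subgroup
\[
M=\{g\in G:[G_2,g]\subset G_4\}
\]
has index $p$ in $G$ and centralizes $G_3$.
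\end{lemma}

\begin{proof}
The group $G/G_2$ is not cyclic and the next three factors are
non-trivial. This gives the first two assertions. Since $G_2/G_3$ is
cyclic, $[G_2,G_2]=[G_2,G_3]\subset G_5=1$.

The subgroup $M$ is the kernel of the action of $G$ on $G_2/G_4$. This
action is non-trivial, and the automorphism group of a group of order
$p^2$ has Sylow $p$-subgroups of order $p$. Thus $[G:M]=p$. Finally
$[[M,G_2],G]\subset[G_4,G]=1$ and $[[G,M],G_2]\subset[G_2,G_2]=1$, so
$[[G_2,G],M]=1$ by the three subgroups lemma.
\end{proof}

The idea of passing to $G/G_3$, where abelian subgroups of $G$ become
cyclic, is taken from \cite[Section 2]{HKK}; see also \cite{HK}. The next
lemma replaces the case analysis made there, and explicit matrices will
replace the Hochschild--Serre sequence and the Schur multiplier of
$G/G_3$.

\begin{lemma} \label{l2.2}
If $G$ satisfies {\rm (iii)}, then $|AG_3/G_3|\le p$ for every abelian
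subgroup $A$ of $G$.
\end{lemma}

\begin{proof}
Suppose not, and put $L=AG_3$. Since $G/G_3$ is non-abelian of order
$p^3$, the subgroup $L$ has index $p$ in $G$, so it contains $G_2$. The
group $L/G_4$ is abelian, because $G_3/G_4$ is central in $G/G_4$. Hence
$L\subset M$. By Lemma \ref{l2.1}, $A$ centralizes the abelian group
$G_3$. Thus $L$ is abelian, contrary to (iii).
\end{proof}

\begin{theorem} \label{t2.3}
If $G$ satisfies {\rm (iii)}, then $p$ is odd and $B_0(G)\ne 0$.
\end{theorem}

\begin{proof}
Step 1. Lemma \ref{l2.2}, applied to cyclic subgroups, shows that the
non-abelian group $G/G_3$ has exponent $p$. In particular, $p$ is odd.
Choose $x\in G\setminus M$ and $y\in M\setminus G_2$; they generate $G$.
The relations ``$x^p=y^p=1$ and $[y,x]$ is central'' hold in $G/G_3$ and
define a group of order at most $p^3$. So they form a presentation of
$G/G_3$.

Let $\zeta$ be a primitive $p$-th root of unity and let $e_i$
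($i\in\F_p$) be a basis of $\C^p$. Define $X,Y\in GL_p(\C)$ by
\[
Xe_i=\zeta^{i^2}e_i,\qquad Ye_i=e_{i+1}.
\]
Then $[Y,X]e_i=\zeta^{-2i-1}e_i$, and therefore
\[
X^p=Y^p=1,\qquad [[Y,X],X]=1,\qquad [[Y,X],Y]=\zeta^{-2}.
\]
Hence $x\mapsto X$, $y\mapsto Y$ defines a homomorphism
$\rho\colon G\to PGL_p(\C)$ which is trivial on $G_3$. Let
$\alpha\in H^2(G,\C^\times)$ be the class of its factor set. The
restriction of $\alpha$ to a subgroup $H$ vanishes exactly when $\rho|_H$
lifts to a homomorphism $H\to GL_p(\C)$.

\medskip
Step 2. If $A\subset G$ is abelian, then $\rho(A)$ is cyclic by Lemma
\ref{l2.2}. A finite cyclic subgroup of $PGL_p(\C)$ lifts, as we may
rescale a matrix representing its generator. Thus $\alpha\in B_0(G)$.

Suppose that $\rho$ lifts to a homomorphism $R\colon G\to GL_p(\C)$. Then
$R(G_3)$ consists of scalars, so $R(G_4)=1$. Now $[[y,x],y]\in G_4$,
because $y\in M$. But $R(x)$ and $R(y)$ are scalar multiples of $X$ and
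$Y$, so $R([[y,x],y])=\zeta^{-2}\ne 1$. This contradiction shows that
$\alpha\ne 0$.
\end{proof}

%---------------------------------S3
\section{\boldmath $B_0(G)=0$ for the remaining groups}

The following lemma is the weak form of Theorem \ref{t1.4} mentioned in
Section 1. Both halves of its proof are classical arguments on projective
representations, going back to Schur (see \cite{Kar}, and \cite{KW} for
classes in $B_0(G)$).

\begin{lemma} \label{l3.1}
If $G$ is a finite $p$-group and $B_0(G)\ne 0$, then $r(G)\le|G|/p^2$.
\end{lemma}

\begin{proof}
Let $c$ be a $2$-cocycle representing a non-zero class in $B_0(G)$. Let
$\Lambda=\bigoplus_{g\in G}\C\cdot u_g$, with $u_gu_h=c(g,h)u_{gh}$, be
the twisted group algebra. By Maschke's theorem, $\Lambda$ is a product of
matrix algebras over $\C$, of sizes $d_1,\dots,d_s$ say. Its center has
dimension $s$.

If $g$ and $h$ commute, then $c$ is a coboundary on $\langle g,h\rangle$,
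so $u_g$ and $u_h$ commute. Consequently the central element
$\sum_{h\in G}u_hu_gu_h^{-1}$ is non-zero: the coefficient of $u_g$ in it
is the order of the centralizer of $g$. This element is supported on the
conjugacy class of $g$. Hence $s\ge r(G)$.

Taking determinants in the $i$-th factor, we get
$c(g,h)^{d_i}=\det u_g\cdot\det u_h/\det u_{gh}$. So $d_i$ is a multiple
of the order of the class of $c$, which is a power of $p$ greater than
$1$. Therefore $|G|=\sum_i d_i^2\ge p^2r(G)$.
\end{proof}

\begin{lemma} \label{l3.2}
If $|G|=p^5$ and $r(G)\le p^3$, then $G$ satisfies {\rm (iii)}.
\end{lemma}

\begin{proof}
The degrees of the irreducible characters of $G$ are powers of $p$ whose
squares add up to $p^5$. There are at most $p^3$ of them, and one equals
$1$. So some irreducible character $\chi$ has degree $p^2$. Since
$\chi(1)\le[G:A]$ for every abelian subgroup $A$, there is no abelian
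subgroup of index $p$. Since $\chi(1)^2\le[G:Z(G)]$, we have $|Z(G)|=p$.

The number $[G:G_2]$ of linear characters is less than $r(G)\le p^3$.
Hence $G/G_2\simeq C_p\times C_p$. By \eqref{bil}, $G_2/G_3$ is generated
by a single commutator and is killed by $p$. Thus
$|G_3|\ge p^2>|Z(G)|$. It follows that $G_4\ne 1$, i.e.\ $G$ has class
$4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.5}]
The implications (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) $\Rightarrow$
(i) are Lemma \ref{l3.1}, Lemma \ref{l3.2} and Theorem \ref{t2.3}. The
last of these also shows that $p$ is odd.
\end{proof}

\begin{remark}
A reader who accepts James's list, as \cite{HKK} and \cite{Mo2} do, may
stop here. In that list the groups of class $4$ form the families $\Phi_9$
and $\Phi_{10}$, and those with an abelian subgroup of index $p$ are the
members of $\Phi_9$. The number of groups in $\Phi_{10}$ can be read off
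from the same list.
\end{remark}

%---------------------------------S4
\section{\boldmath The groups of the family $\Phi_{10}$}

In this section $p$ is odd. The results are known \cite{Bl,Ja}, and the
choice of generators follows \cite{Bl}.

\begin{defn} \label{d4.1}
A pair $(x,y)$ of generators of a group of order $p^5$ is called standard
if the elements $y_2=[y,x]$, $y_3=[y_2,x]$, $z=[y_3,x]$ satisfy
\eqref{rel} and $z\ne 1$.
\end{defn}

In any group $\Gamma$ generated by elements satisfying \eqref{rel}, the
lower central series is
\begin{equation} \label{lcs}
\Gamma\supset\langle y_2,y_3,z\rangle\supset\langle y_3,z\rangle
\supset\langle z\rangle\supset 1.
\end{equation}
Indeed, this is a central series, and $y_2\in\Gamma_2$, $y_3\in\Gamma_3$,
$z\in\Gamma_4$.

\begin{lemma} \label{l4.2}
A group $G$ of order $p^5$ has a standard pair if and only if it satisfies
{\rm (iii)}. If $(x,y)$ is standard, then the standard pairs of $G$ are
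the pairs $(x',y')$ with
\[
x'\equiv(xy^t)^i,\quad y'\equiv y^{i^2}\pmod{G_2},\qquad
i\in\F_p^\times,\ t\in\F_p,
\]
and the corresponding central element is $z'=z^{i^5}$.
\end{lemma}

\begin{proof}
Let $(x,y)$ be standard. By \eqref{lcs}, $G$ has class $4$, $x\notin M$
and $y\in M\setminus G_2$. An abelian subgroup of index $p$ would contain
$G_2$, and so would equal $M$. But $[y_2,y]\ne 1$. Thus (iii) holds.

Conversely, assume (iii). Take any $x\in G\setminus M$ and
$y\in M\setminus G_2$, and form $y_2,y_3,z$. For $n=2,3$ the map
\eqref{bil} kills $M/G_2$, by Lemma \ref{l2.1}. Hence $y_2$, $y_3$, $z$
generate $G_2/G_3$, $G_3/G_4$, $G_4$ respectively. All the relations
\eqref{rel} hold, except perhaps $[y_2,y]=z$. The group
$M=\langle y,y_2\rangle G_3$ is non-abelian and $G_3$ is central in it. So
$[y_2,y]=z^e$ with $e\in\F_p^\times$, and commutation is a bilinear map
$M/G_3\times M/G_3\to G_4$.

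Any other choice has the form $x'\equiv(xy^t)^i$, $y'\equiv y^m$ modulo
$G_2$, with $i,m\in\F_p^\times$. By bilinearity,
\[
y_2'\equiv y_2^{im}\pmod{G_3},\qquad z'=z^{i^3m},\qquad
[y_2',y']=z^{eim^2}.
\]
Thus $(x',y')$ is standard if and only if $em=i^2$. This equation has
solutions, and it reads $m=i^2$ if $(x,y)$ is itself standard.
\end{proof}

\begin{lemma} \label{l4.3}
Let $(x,y)$ be a standard pair of $G$.

{\rm (1)} For $g\in G\setminus M$, the power $g^p$ lies in
$\langle z\rangle$ and depends only on $gG_2$. So the equation
$(xy^j)^p=z^{q(j)}$ defines a function $q\colon\F_p\to\F_p$.

{\rm (2)} There are $a,b\in\F_p$ such that
\begin{equation} \label{q}
q(j)=a+bj+\binom{p+1}{3}\binom{j}{2}.
\end{equation}

{\rm (3)} The relations \eqref{rel}, together with $x^p=z^a$ and
$(xy)^p=z^{a+b}$, define a group of order at most $p^5$, for any integers
$a,b$. In particular, $q$ determines $G$ up to isomorphism.
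\end{lemma}

\begin{proof}
(1) The preceding proof, with $g$ in place of $x$, shows that commutation
with $g$ induces isomorphisms $M/G_2\to G_2/G_3\to G_3/G_4\to G_4$. So the
centralizer of $g$ in $M$ is $G_4=\langle z\rangle$. It contains $g^p$.
Moreover $g$ has $p^3$ conjugates under $M$. They fill the coset $gG_2$,
and they have the same $p$-th power because $g^p$ is central.

(2) Put $v_n=x^{-n}yx^n\in M$, so that
$(xy^j)^p=x^pv_{p-1}^j\cdots v_1^jv_0^j$. By (1) we may write $x^p=z^a$
and $v_{p-1}\cdots v_0=z^b$. Since $v_n\equiv yy_2^n$ modulo $G_3$, we
have $[v_n,v_l]=z^{n-l}$. As $M$ has class $2$,
\[
v_{p-1}^j\cdots v_0^j=(v_{p-1}\cdots v_0)^j
\prod_{0\le l<n\le p-1}[v_n,v_l]^{\binom{j}{2}}.
\]
Now use $\sum_{0\le l<n\le p-1}(n-l)=\binom{p+1}{3}$.

(3) Let $\Gamma$ be the group so defined. Then $\Gamma/\Gamma_2$ is
generated by $x$ and $xy$, and is killed by $p$. Hence the three remaining
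factors of \eqref{lcs}, which are cyclic, are also killed by $p$.
\end{proof}

\begin{theorem} \label{t4.4}
The groups satisfying {\rm (iii)} are exactly the members of $\Phi_{10}$.
They form $3$ isomorphism classes if $p=3$, and
$1+\gcd\{4,p-1\}+\gcd\{3,p-1\}$ classes if $p\ge 5$.
\end{theorem}

\begin{proof}
Step 1. Let $G=\Phi_{10}(1^5)$. It has a standard pair $(x,y)$, so it
satisfies (iii), hence (ii). The proportion $r(G)/|G|$ of commuting pairs
is the same for isoclinic groups. Thus every member of $\Phi_{10}$
satisfies (ii), hence (iii).

\medskip
Step 2. Let $q$ be the function attached to $(x,y)$. Let
$K=G\langle w\rangle$ be the central product of $G$ and
$\langle w\rangle\simeq C_{p^2}$ in which $w^p=z$. For integers $m,n$, put
$H=\langle xw^m,yw^n\rangle$. These two generators satisfy \eqref{rel}
with the same $y_2,y_3,z$, and
\[
\bigl(xw^m(yw^n)^j\bigr)^p=z^{q(j)+m+nj}.
\]
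So $H$ is a $p$-group of class $4$, of order at most $p^5$ by Lemma
\ref{l4.3}(3). Hence $|H|=p^5$. Since $w$ is central and
$K=G\langle w\rangle=H\langle w\rangle$, the inclusions of $G$ and $H$ in
$K$ induce isoclinisms. Thus every function of the form \eqref{q} comes
from a standard pair of a member of $\Phi_{10}$. By Lemmas \ref{l4.2} and
\ref{l4.3}, every group satisfying (iii) lies in $\Phi_{10}$.

\medskip
Step 3. In any of these groups, replace a standard pair $(x,y)$ by
$(x',y')$ as in Lemma \ref{l4.2}. Then $x'(y')^j\equiv(xy^{ij+t})^i$
modulo $G_2$, and $z'=z^{i^5}$. By Lemma \ref{l4.3}(1), the function $q$
is replaced by
\[
q'(j)=i^{-4}q(ij+t).
\]
So the isomorphism classes correspond to the orbits of the $p^2$ functions
\eqref{q} under these substitutions.

\medskip
{\it Case 1.} $p\ge 5$. Here $q(j)=a+bj$, and $(a,b)$ is sent to
$(i^{-4}(a+bt),i^{-3}b)$. The zero function is one orbit. The non-zero
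constants give $[\F_p^\times:(\F_p^\times)^4]=\gcd\{4,p-1\}$ orbits. The
functions with $b\ne 0$ give $[\F_p^\times:(\F_p^\times)^3]=\gcd\{3,p-1\}$
orbits.

\medskip
{\it Case 2.} $p=3$. Here $q(j)=d-(j-s)^2$ for unique $d,s\in\F_3$. Since
$i=\pm1$, the substitutions fix $d$ and permute the values of $s$
transitively. There are $3$ orbits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.3}]
The characterization and the enumeration follow from Theorems \ref{t1.5}
and \ref{t4.4}. The structure of $G/[G,G]$ is given by Lemma \ref{l2.1}.
\end{proof}

\end{document}
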